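\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{prf}{\par\medskip\noindent{\bfseries Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\sSpc}{\mathbf{sSpc}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Cub}{\operatorname{Cub}}
\newcommand{\nodes}{\operatorname{nodes}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Weak $n$-categories: coherence for opetopes,\\ and its undecidability in general}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which diagrams of constraint cells commute in a free weak
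$n$-category. We prove that the free weak $\omega$-category on any opetopic
set is strict, so that for opetopic shapes all such diagrams commute, in every
dimension. For general shapes, we show that every finite homotopy type occurs
as a space of $4$-cells in the free weak $\omega$-category on a finite
$4$-computad. We deduce that the coherence problem for weak $n$-categories is
undecidable for every $n\geq 5$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A definition of weak $n$-category must say what shapes the cells have, and it
must supply the constraint cells that replace the equations of the strict
theory. There are many such definitions (\cite{bd}, \cite{hmp}, \cite{lei},
\cite{bat}, \cite{gh}). In \cite{che1}, Eugenia Cheng treats the first task for
the opetopic definitions. She relates tidy symmetric multicategories to
cartesian monads, and the Baez-Dolan slice to the free operad construction, and
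concludes that the three opetopic approaches have the same shapes. This paper
is about the second task. We ask which diagrams of constraint cells commute.

The question is made precise using free structures. Take a system of generating
cells of dimension at most $k$, that is, a $k$-computad, and form the free weak
$n$-category on it. The $k$-cells with a given source and target form a space.
Paths in this space are constraint $(k+1)$-cells, and a diagram of these
commutes just when the corresponding loop is null-homotopic. Thus all diagrams
commute, in all dimensions, just when the space is discrete. The {\em coherence
problem} is to decide whether a given diagram commutes.

For $n=2$ the answer is Mac Lane's theorem \cite{mac}. For tricategories some
diagrams fail to commute, the basic example being the braiding (\cite{gps},
\cite{gur}). Delpeuch and Vicary \cite{dv} show that the word problem for free
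braided monoidal categories is at least as hard as recognising the unknot. In
higher dimensions the closest positive results are the pasting theorems of
Hackney, Ozornova, Riehl and Rovelli \cite{horr} and of Campion \cite{cam},
which identify the free weak and the free strict category on suitable loop-free
computads. For free {\em strict} $\omega$-categories the word problem is
solvable, by a theorem of Makkai \cite{mak}. One might hope for a similar
procedure in the weak case.

We prove one positive result and one negative result. The first says that
opetopic shapes are as well behaved as possible.

\medskip\noindent{\bfseries Theorem A.} {\em The free weak $\omega$-category on
an opetopic set is the free strict $\omega$-category on it. In particular all
diagrams of constraint cells in it commute.}\medskip

\noindent Loops and cells with empty source are allowed here. The second result
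says that general shapes are as badly behaved as possible.

\medskip\noindent{\bfseries Theorem B.} {\em For each finite simplicial complex
$K$ one can construct a finite $4$-computad, and parallel $3$-cells $w,w'$ of
the free weak $\omega$-category on it, such that the space of $4$-cells
$w\lra w'$ is homotopy equivalent to $|K|$.}\medskip

\noindent So every finitely presented group is the group of constraint
automorphisms of a single $4$-cell, although no relations have been imposed and
no generator is invertible. This gives the following.

\medskip\noindent{\bfseries Theorem C.} {\em For $5\leq n\leq\omega$, the
coherence problem is undecidable in the free weak $n$-category on a certain
finite $4$-computad.}\medskip

\noindent This is a property of the free weak $n$-category up to equivalence.
It therefore cannot be removed by passing to a stricter model.

The idea behind both results is to regard a top-dimensional generator as a rule
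for rewriting cells of one dimension lower. Several rules can be applied at
once when their occurrences can be replaced simultaneously by holes. For
opetopic cells the target of a rule is a single generator, and any set of
targets can be replaced simultaneously. For general cells this can fail, and
whether one rule applies may depend on which others have been applied. We use
this dependence to encode $K$.

There are two precedents for Theorem~B. Forest \cite{for} and Henry \cite{hen}
found that pasting diagrams behave unexpectedly from dimension $3$, even
without identities: composites need not be unique, and realisations need not be
contractible. Ziemia\'nski \cite{zie} showed that every finite connected
homotopy type is a component of the space of executions of a concurrent program
with semaphores. The idea of realising a homotopy type by executions is his. In
a free category we cannot forbid a state of the system, so we need a different
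construction.

In Section~\ref{free} we set up free weak $n$-categories and describe the
effect of attaching cells by a formula
\[A[\cl P](f,g)\simeq L\bigl(A_\bullet(f,g)\bigr).\]
We also give a criterion for the right-hand side to be an ordinary category.
In Section~\ref{ope} we apply the criterion in each dimension in turn to prove
Theorem~A; the inductive step is the free operad construction examined in
\cite{che1}. In Section~\ref{gen} we apply it in dimensions up to $3$, make a
direct calculation in dimension $4$, and obtain Theorems B and C. Informal
descriptions accompany the main constructions, but the proofs do not depend on
them.

\subsubsection*{Terminology}

\begin{enumerate}
\item `Weak $n$-category' refers to the standard homotopy-theoretic notion,
which we take in the form given by iterated enrichment \cite{gh}; see
\cite{hau1} and \cite{bsp} for its equivalent forms. Our results hold for any
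other definition that is equivalent to this one. We prove no such equivalence
here.
\item `Space' means homotopy type, and colimits are homotopy colimits. Sets are
regarded as discrete spaces, and categories are identified with their nerves.
\item A computad is {\em many-to-one} if the target of each generator of
positive dimension is a generator. Opetopic sets \cite{che2} are equivalent to
many-to-one computads (\cite{hmz}, \cite{hot}), and we identify the two.
\item In the free weak $n$-category on a $k$-computad, a {\em constraint} is a
cell of dimension greater than $k$.
\end{enumerate}

\section{The theory of free weak $n$-categories}\label{free}

In this section we define the free weak $n$-category on a computad and give the
two tools that we use to calculate it.

\subsection{Computads}

Write $\Spc$ and $\sSpc$ for the $\infty$-categories of spaces and of
simplicial spaces. A {\em base} is a presentable cartesian closed
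$\infty$-category. A {\em change of base} is a functor between bases that
preserves colimits and finite products. For a base $V$, write $\Cat(V)$ for the
$\infty$-category of $V$-enriched categories with a space of objects, no
completeness condition being imposed. We use the following known facts.

\begin{enumerate}
\item $\Cat(V)$ is a base. A change of base $V\lra V'$ induces a change of base
$\Cat(V)\lra\Cat(V')$, which keeps the space of objects and applies the given
functor to the hom-objects (\cite[Section 4.3]{gh}, \cite{hau2}).

\item $\Cat(\Spc)$ is the $\infty$-category of Segal spaces
\cite[Section 4.4]{gh}. The reflection
\[L:\sSpc\lra\Cat(\Spc)\]
is a change of base and leaves degree $0$ unchanged \cite{rez}. It inverts
inner anodyne maps of simplicial sets. For a simplicial set $X$, the hom-spaces
of $LX$ are those of the $\infty$-category generated by $X$ \cite{jt}.

\item Put $\Seg_k=\Cat^k(\Spc)$. The $(\infty,k)$-categories are reflective in
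$\Seg_k$. The reflection, called completion, does not change the space of
$k$-cells between given parallel $(k-1)$-cells \cite[Section 5]{gh}.
\end{enumerate}

Constant simplicial spaces give colimit-preserving inclusions
$\Seg_k\lra\Seg_{k+1}$. We call an object of $\Seg_k$ {\em strict} if all its
spaces of cells are discrete. The strict objects form a full subcategory, which
is the ordinary category of strict $k$-categories.

For $U\in V$, let $\Sigma U\in\Cat(V)$ have objects $0,1$, hom-object $U$ from
$0$ to $1$, and otherwise only identities. The functor $\Sigma$ preserves
pushouts and wide pushouts, and commutes with change of base. The $k$-globe and
its boundary are $D_k=\Sigma^k(*)$ and $\partial D_k=\Sigma^k(\emptyset)$.

\begin{definition}
Let $A\in\Seg_k$, and let $\cl P$ be a set indexing parallel pairs $(s_P,t_P)$
of $k$-cells of $A$. We write $A[\cl P]\in\Seg_{k+1}$ for the pushout of
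\[A\longleftarrow\coprod_{\cl P}\partial D_{k+1}\lra\coprod_{\cl P}D_{k+1}.\]
A {\em $k$-computad} $C$ consists of a set $F_0C$ and successive attachments
$F_{i+1}C=F_iC[\cl P_{i+1}]$ for $i<k$. We put $FC=F_kC$. For
$k\leq n\leq\omega$, the {\em free weak $n$-category} on $C$ is obtained from
$FC$ by truncating the spaces of $k$-cells to $(n-k)$-types and completing.
\end{definition}

If $F_0C,\ldots,F_{k-1}C$ are strict, then $C$ is just a computad in the usual
strict sense. This will be the case for every computad that we consider.

\subsection{Attaching cells}

Let $A$ and $\cl P$ be as above. For each $j\geq0$, form $A_j\in\Seg_k$ by
attaching to $A$ a $k$-cell $(P,\theta)$, parallel to $s_P$ and $t_P$, for each
$P\in\cl P$ and each non-constant monotone map $\theta:[j]\lra[1]$. We call
these cells {\em holes}. Simplicial operators act on holes by precomposition
with $\theta$, where a constant $\theta$ is interpreted by
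\[(P,0)=s_P,\qquad (P,1)=t_P.\]

\begin{proposition}\label{attach}
The objects $A$, $A_j$ and $A[\cl P]$ have the same cells in dimensions less
than $k$, and for parallel $(k-1)$-cells $f,g$ we have
\[A[\cl P](f,g)\simeq L\bigl(A_\bullet(f,g)\bigr).\]
For $k=0$ this is to be read as $A[\cl P]\simeq L(A_\bullet)$.
\end{proposition}

\begin{prf}
Regard $A$ as an object of $\Cat^k(\sSpc)$ with constant simplicial spaces of
$k$-cells. Let $\widehat A$ be the pushout there of
\[A\longleftarrow\coprod_{\cl P}\Sigma^k(\partial\Delta^1)
   \lra\coprod_{\cl P}\Sigma^k(\Delta^1).\]
Evaluation at $[j]$ is a change of base $\sSpc\lra\Spc$, and $L$ is a change of
base. So each of them induces a functor on $\Cat^k(\sSpc)$ that preserves this
pushout and acts only on the top hom-objects. The first takes $\widehat A$ to
$A_j$, and in particular to $A$ when $j=0$. The second takes $\widehat A$ to
$A[\cl P]$.
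\end{prf}

Informally, a $j$-simplex of $A_\bullet(f,g)$ is a $k$-cell with some places
marked for rewriting. The map $\theta$ says at which of $j$ steps the rewriting
at that place happens.

We record two consequences. First, the unit of $L$ in degree $1$ gives a map
\begin{equation}\label{eps}
\varepsilon:\{k\mbox{-cells of }A_1\}\lra\{(k+1)\mbox{-cells of }A[\cl P]\}.
\end{equation}
It preserves composition along cells of dimension less than $k$, takes the hole
$(P,\mathrm{id})$ to $P$, and takes the $k$-cells of $A$ to their identities.
Secondly, $A[\cl P]$ has the same $k$-cells as $A$. So if $A$ is strict, then
applying the change of base $\pi_0$ to the spaces of $(k+1)$-cells of
$A[\cl P]$ gives the corresponding strict pushout.

\subsection{Categories with nodes}

We now give a class of simplicial sets on which $L$ produces no homotopy.

\begin{definition}
A {\em category with nodes} is a category $\cl T$ together with the following
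data for each arrow $\alpha$: a finite poset $\nodes(\alpha)$, and a functor
$\phi_\alpha$ from its lattice of down-sets to $\cl T$ that takes
$\emptyset\subseteq\nodes(\alpha)$ to $\alpha$. We require that
\begin{enumerate}
\item the nodes of $\phi_\alpha(D\subseteq D')$ form a poset isomorphic to
$D'\setminus D$;
\item each string of arrows with composite $\alpha$ is the image of exactly one
chain of down-sets from $\emptyset$ to $\nodes(\alpha)$.
\end{enumerate}
An arrow is {\em concurrent} if its nodes are pairwise incomparable. We write
$\Cub\cl T$ for the simplicial subset of the nerve consisting of the strings
whose composite is concurrent.
\end{definition}

Thus a $j$-simplex of $\Cub\cl T$ is a concurrent arrow together with a
non-constant $\theta:[j]\lra[1]$ for each of its nodes. The simplicial set
$\Cub\cl T$ is a union of cubes, one for each concurrent arrow.

\begin{proposition}\label{cubes}
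For any category with nodes $\cl T$ we have $L(\Cub\cl T)\simeq\cl T$.
\end{proposition}

The proof is a filtration argument, which we give in Appendix~\ref{app}. As a
first example, let $\cl T$ be the free category on a graph, the nodes of a path
being its edges in order. Then $\Cub\cl T$ is the graph. With
Proposition~\ref{attach} this shows that $FC$ is strict for every $1$-computad.

\section{Coherence for opetopic sets}\label{ope}

In this section we prove Theorem~A. Strictness alone is too weak an inductive
hypothesis, so we prove at the same time that cells are described by a
polynomial functor of the generators.

\subsection{Shapes and labels}

Suppose that a many-to-one $(k-1)$-computad has been fixed. A {\em frame} is a
pair of parallel $(k-1)$-cells of which the second is a generator; for $k=0$
there is a single frame. A many-to-one $k$-computad extending the fixed one is
then a set of $k$-generators over the set of frames. There is a terminal such
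extension, with one generator in each frame. We call its $k$-cells {\em
shapes}, so that every $k$-cell of every extension has a shape.

If $FC$ is strict, then each $k$-generator $x$ determines a function $\#_x$
from $k$-cells to $\mathbb N$. It is the unique function that is additive under
all compositions, vanishes on identities, and on generators is the indicator
function of $x$.

\begin{theorem}\label{opetopic}
Let $C$ be a many-to-one $k$-computad.
\begin{enumerate}
\item $FC$ is strict.
\item Each shape has a finite set of nodes, each node having a frame. The
$k$-cells of a given shape correspond to the labellings of its nodes by
$k$-generators in the appropriate frames, naturally in the set of
$k$-generators.
\item The number of nodes of a $k$-cell $g$ that are labelled $x$ is $\#_x(g)$.
\end{enumerate}
\end{theorem}

\begin{prf}
We use induction on $k$. For $k=0$ each cell has one node. Suppose that the
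theorem holds for all many-to-one $k$-computads.

\begin{itemize}\item substitution\end{itemize}

Let $g$ be a $k$-cell, and for each node $v$ of $g$ let $s_v$ be a $k$-cell in
the frame of $v$. By (ii) we may relabel the nodes of $g$ with distinct new
generators. Define $g[s_v]$ to be the image of the relabelled cell under the
functor that sends these generators to the cells $s_v$. Additivity gives
\[\#_x(g[s_v])=\sum_v\#_x(s_v).\]
Now relabel all the nodes of all the $s_v$ with distinct new generators. By
(iii) each of these labels exactly one node of $g[s_v]$. So there is a
canonical label-preserving bijection
\begin{equation}\label{subst}
\nodes(g[s_v])\cong\coprod_v\nodes(s_v).
\end{equation}
Substitution is associative and unital because composition of functors is. The
bijections (\ref{subst}) respect this, since they are determined by following
distinct labels.

\begin{itemize}\item forests\end{itemize}

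Let $C$ be a many-to-one $(k+1)$-computad, with $A=F_kC$ and
$FC=A[\cl P]$. We define {\em trees} inductively, each tree having a
$k$-generator as its output and a $k$-cell as its source.

For each $k$-generator $x$ there is a trivial tree, with one leaf, no vertices,
and output and source $x$. Given $P\in\cl P$, and for each node $u$ of $s_P$ a
tree whose output is the label of $u$, there is a tree obtained by grafting
these onto a root vertex labelled $P$. Its output is $t_P$. Its source is
obtained by substituting the sources of the given trees into $s_P$. By
(\ref{subst}), the leaves of a tree correspond to the nodes of its source.

Fix parallel $(k-1)$-cells $f,f'$. Let $\cl T$ be the following category. Its
objects are the $k$-cells $f\lra f'$. An arrow with target $g$ is a {\em
forest}, consisting of a tree for each node of $g$, whose output is the label
of that node. The source of the arrow is obtained by substituting the sources
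of these trees into $g$. Composition is grafting, which is compatible with
sources because substitution is associative.

Order the vertices of a forest from the leaves towards the roots. To factorise
a forest is to cut it along a down-set of vertices, so $\cl T$ is a category
with nodes. A forest is concurrent just when each of its trees has at most one
vertex.

\begin{itemize}\item the inductive step\end{itemize}

The hole $(P,\theta)$ lies in the frame of the generator $t_P$. So $A_j$ is
free on a many-to-one $k$-computad, and the inductive hypothesis applies to it.
The last vertex map $A_j\lra A$ is the map of generators that sends
$(P,\theta)$ to $t_P$.

By (ii), a $j$-simplex of $A_\bullet(f,f')$ is therefore a $k$-cell $g$ of $A$
in which some nodes are decorated by pairs $(P,\theta)$, with $t_P$ equal to
the label of the node. This is exactly a $j$-simplex of $\Cub\cl T$. The
simplicial operators agree: on both sides a decoration whose $\theta$ becomes
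constant at $1$ is erased, and one whose $\theta$ becomes constant at $0$ is
replaced by $s_P$. Propositions \ref{attach} and \ref{cubes} now give
\[FC(f,f')\simeq\cl T,\]
which proves (i).

A forest is a forest of frames together with a labelling of its vertices by
elements of $\cl P$. This proves (ii), with the vertices as nodes.

Both numbers in (iii) are additive under grafting, so it is enough to treat a
forest with one vertex. Such a forest is the image under the map (\ref{eps}) of
a $k$-cell of $A_1$ with exactly one hole. The function $\#_P\circ\varepsilon$
has the properties that characterise $\#_{(P,\mathrm{id})}$. By (iii) in
dimension $k$, its value is $1$ if the vertex is labelled $P$ and is $0$
otherwise, as required.
\end{prf}

\subsection{The coherence theorem}

\begin{corollary}[Theorem A]
The free weak $\omega$-category on an opetopic set is the free strict
$\omega$-category on it.
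\end{corollary}

\begin{prf}
By Theorem~\ref{opetopic} each $F_kC$ is strict, so it is the free strict
$k$-category on the $k$-skeleton. Later attachments do not change the cells of
dimension at most $k$, so the union is strict. The number of nodes is additive
under composition and vanishes only on identities. Hence every invertible cell
is an identity, and completion changes nothing.
\end{prf}

Informally, part (ii) of the theorem and the bijections (\ref{subst}) say that
many-to-one $k$-cells form a cartesian monad of the kind that \cite{che1}
associates to a tidy symmetric multicategory. The trees form the free operad on
the $(k+1)$-generators, so that passing from $k$ to $k+1$ is slicing. The
theorem says that slicing loses no homotopical information.

\section{Coherence for general computads}\label{gen}

In this section we prove Theorems B and C. We first build a family of
$3$-computads whose $3$-cells are stacks of rectangles. We then encode a
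simplicial complex by rules for rewriting such stacks.

\subsection{Tilings}

Fix a finite rectangular grid of unit squares, with columns $1,\ldots,r$. We
call its horizontal lines {\em levels}. Take $0$-cells $0,\ldots,r$, and a
generating $1$-cell $i-1\lra i$ for each column $i$ and each level. A $1$-cell
is then a {\em profile}, that is, a choice of level in each of a run of
consecutive columns. If $f$ and $g$ are parallel profiles with $f\leq g$, we
write $[f,g]$ for the set of squares between them.

A {\em rectangle} is a non-empty rectangular block of squares. Suppose given a
set of {\em tiles}, each assigned a rectangle. For each tile, adjoin a
generating $2$-cell from the lower edge of its rectangle to the upper edge.

\begin{lemma}\label{tilings}
The resulting object of\/ $\Seg_2$ is strict. There are no $2$-cells $f\lra g$
unless $f\leq g$, and in that case they are the tilings of $[f,g]$.
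\end{lemma}

\begin{prf}
Fix two $0$-cells. The profiles between them and the tilings form a category
$\cl T$, with composition given by union. Order the tiles of a tiling by the
transitive closure of the relation `lies below in some column'. This is a
partial order, since the level of the lower edge strictly increases along it.
The down-sets correspond to the intermediate profiles that cut no tile, so
$\cl T$ is a category with nodes. A tiling is concurrent just when no two of
its tiles share a column.

In Proposition~\ref{attach}, with $k=1$, a $j$-simplex is a path in the graph
of $1$-cells enlarged by the holes. This amounts to a set of tiles with no
common columns, each with a non-constant $\theta$, and a level in each remaining
column. So the simplicial set in question is $\Cub\cl T$, and
Proposition~\ref{cubes} applies.
\end{prf}

\subsection{Heaps}

From now on the generating $2$-cells are one tile for each unit square. Then
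there is exactly one $2$-cell $f\lra g$ whenever $f\leq g$. We write
$\alpha_\rho$ for the $2$-cell that fills a rectangle $\rho$, and $\alpha$ for
the one that fills the whole grid.

Suppose given a set of {\em letters}, each letter $x$ being assigned a
rectangle $\rho(x)$. For each letter adjoin a generating $3$-cell
$\alpha_{\rho(x)}\lra\alpha_{\rho(x)}$. For a set $R$ of squares, let $M_R$ be
the monoid generated by the letters whose rectangles lie in $R$, subject to
\[xy=yx\quad\mbox{whenever}\quad\rho(x)\cap\rho(y)=\emptyset.\]

We use the standard description of such a monoid by heaps \cite{vie}. A {\em
heap} is a finite set of pieces, each labelled by a letter, together with a
linear order on the pieces covering each square, such that the union of these
orders has no cycle. The elements of $M_R$ are the isomorphism classes of
heaps. The orders generate a partial order on the pieces, and the
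factorisations of a heap correspond to its down-sets. Thus $M_R$ is a category
with nodes, having one object. A heap is concurrent just when its rectangles
are pairwise disjoint.

\begin{lemma}\label{heaps}
The resulting object of\/ $\Seg_3$ is strict. For $f\leq g$, the endomorphism
monoid of the $2$-cell $f\lra g$ is $M_{[f,g]}$. Whiskering acts by the evident
inclusions of these monoids.
\end{lemma}

\begin{prf}
Apply Proposition~\ref{attach} with $k=2$. The holes are additional tiles. By
Lemma~\ref{tilings}, a $j$-simplex is a tiling of $[f,g]$ by unit tiles and
holes. This is a set of letters with pairwise disjoint rectangles in $[f,g]$,
each with a non-constant $\theta$. So the simplicial set is $\Cub M_{[f,g]}$,
and Proposition~\ref{cubes} applies. Whiskering is a homomorphism, and it takes
each letter to itself because the map (\ref{eps}) preserves composition.
\end{prf}

Finally, suppose given a set of {\em rules}. A rule $P$ consists of a rectangle
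$\rho(P)$ and two heaps $s_P,t_P\in M_{\rho(P)}$. For each rule adjoin a
generating $4$-cell $s_P\lra t_P$, and call the resulting computad $C$. Its
holes are additional letters. So Proposition~\ref{attach} and Lemma~\ref{heaps}
give the following.

\begin{corollary}\label{rules}
The hom-category $FC(\alpha,\alpha)$ is $LX$, where $X_j$ is the set of heaps
on the letters and the holes $(P,\theta)$. The hole $(P,\theta)$ has rectangle
$\rho(P)$, and simplicial operators act by substituting $s_P$ or $t_P$ for it
when $\theta$ becomes constant.
\end{corollary}

\subsection{The computad of a simplicial complex}\label{construction}

Let $K$ be a non-empty finite simplicial complex with vertices among
$1,\ldots,m$. Let $F_1,\ldots,F_l$ be a list of faces that includes all the
maximal ones. By allowing unused vertices and repeated faces we may assume that
$m,l\geq3$. We define a computad $C(K)$ of the above form.

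\begin{itemize}\item rectangles\end{itemize}

The grid has rows $0,\ldots,m$ and columns $1,\ldots,2l+2m+2$. There are rules
$a_1,\ldots,a_l$, $b_1,\ldots,b_m$, $c_1,\ldots,c_m$ and $e$, with the following
rectangles.
\[\begin{array}{c|l|l}
\mbox{rule}&\mbox{columns}&\mbox{rows}\\ \hline
a_j&2j-1,\ 2j,\ 2j+1&1,\ldots,m,\mbox{ and also }0\mbox{ if }j=1\mbox{ or }l\\
b_i&2l+2i,\ 2l+2i+1,\ 2l+2i+2&1,\ldots,m,\mbox{ and also }0\mbox{ if }i=1\mbox{ or }m\\
c_i&\mbox{all}&i\\
e&\mbox{all}&0
\end{array}\]
We call the $a_j$ and $b_i$ {\em bars}. The overlapping pairs of rectangles are
the following, and we orient them as shown:
\begin{equation}\label{orient}
\begin{array}{c}
e\to a_1\to a_2\to\cdots\to a_l\to e,\qquad
e\to b_1\to b_2\to\cdots\to b_m\to e,\\[3pt]
p\to c_i\quad\mbox{for every bar }p\mbox{ and every }i.
\end{array}
\end{equation}
A square in row $0$ is covered by $e$ and at most one bar. A square in row
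$i\geq1$ is covered by $c_i$ and either one bar or two consecutive bars. So
(\ref{orient}) linearly orders the rules covering each square. Since no arrow
leaves any $c_i$, the only directed cycles are the two displayed.

\begin{itemize}\item precedence\end{itemize}

Let $\prec$ be the partial order on the rules generated by
\begin{equation}\label{prec}
b_i\prec c_i\quad\mbox{for all }i,\qquad
c_i\prec a_j\quad\mbox{whenever }i\notin F_j.
\end{equation}
Each pair $p\prec q$ listed in (\ref{prec}) consists of a bar and some $c_i$.
For each such pair take a letter, its {\em token}, whose rectangle is the single
square in row $i$ and in the middle column of that bar. No other rule covers
this square.

\begin{itemize}\item sources and targets\end{itemize}

Each rule $p$ has an {\em old body} and a {\em new body}. A body is either {\em
rigid}, meaning one letter with rectangle $\rho(p)$, or {\em loose}, meaning one
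single-square letter for each square of $\rho(p)$. The old body of each $a_j$
and the new body of each $b_i$ are rigid. All other bodies are loose. The
letters of $C(K)$ are the tokens and the letters of these bodies, all taken to
be distinct.

The source $s_p$ consists of the old body of $p$ and the tokens of the pairs
$q\prec p$ in (\ref{prec}). The target $t_p$ consists of the new body of $p$
and the tokens of the pairs $p\prec q$ in (\ref{prec}). A token is placed after
the body in the order on its square if $p$ is a bar, and before the body if $p$
is one of the $c_i$. This completes the definition of $C(K)$.

\medskip

Informally, think of a heap as a pile of flat slabs. The source of $e$ is a
layer broken into unit squares, and $e$ can be applied only when these can all
be slid to the same height. The rigid $a_j$ form a staircase that starts on top
of one of these squares and ends underneath another, and so do the rigid $b_i$.
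Either staircase, if complete, holds the squares apart. Applying an $a_j$
removes a step from the first staircase, and applying a $b_i$ adds a step to
the second. So $e$ must come after some $a_j$ and before some $b_i$. The tokens
ensure that the $b_i$ still outstanding at that moment are indexed by a face of
$K$.

\subsection{The space of composites}

Let $W$ be the poset of down-sets, with respect to $\prec$, of the rules other
than $e$. Let
\[Z=\{S\in W:\ \mbox{some }a_j\in S\mbox{ and some }b_i\notin S\}.\]
The subposet $Z$ is convex in $W$. So both are categories with nodes, the nodes
of $S\subseteq S'$ being the elements of $S'\setminus S$.

A {\em state} is a down-set of the poset of all the rules. Since $e$ is
incomparable with the other rules, the states form the poset $W\times[1]$. Let
$S$ be a state, and let $\tau$ be a set of rules outside $S$ all of whose
predecessors lie in $S$. Define $w_{S,\tau}$ to have the following pieces:
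\begin{enumerate}
\item the new body of each rule in $S$;
\item a hole for each rule in $\tau$;
\item the old body of each remaining rule;
\item the token of each pair $p\prec q$ in (\ref{prec}) with $p\in S$ and
$q\notin S\cup\tau$.
\end{enumerate}
Order the pieces on each square by (\ref{orient}), with a token lying between
the two rules that cover its square. Write $w_S=w_{S,\emptyset}$.

\begin{lemma}\label{acyclic}
$w_{S,\tau}$ fails to be a heap if and only if $e\in\tau$ and either no $a_j$
lies in $S$ or every $b_i$ lies in $S\cup\tau$. In particular each $w_S$ is a
heap.
\end{lemma}

\begin{prf}
A single-square piece can be omitted from a cycle, since its two neighbours in
the cycle lie in the linear order on that square. So we need only consider the
holes and the rigid bodies. These belong to the $a_j$ outside $S$, the $b_i$ in
$S\cup\tau$, and those of $e,c_1,\ldots,c_m$ that lie in $\tau$. The relations
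between them are given by (\ref{orient}). Hence there is a cycle just when one
of the two cycles of (\ref{orient}) is present in full.
\end{prf}

Let $X$ be the simplicial set of Corollary~\ref{rules}. Let $Y$ consist of the
simplices of $X$ whose first vertex is one of the $w_S$.

\begin{lemma}\label{cylinder}
$Y$ is a simplicial subset of $X$, and
\[Y\cong(\Cub W\times\partial\Delta^1)\cup(\Cub Z\times\Delta^1),\]
with $w_S$ corresponding to the vertex $S$.
\end{lemma}

\begin{prf}
Consider a heap with holes that becomes $w_S$ when the sources of its holes are
substituted. Let $\tau$ be the set of rules of its holes. No letter is repeated
in $w_S$, so each rule of $\tau$ has just one hole. If $p\in\tau$, then $w_S$
contains the old body of $p$, so $p\notin S$. It also contains the tokens in
$s_p$, so the predecessors of $p$ lie in $S$.

The heap $s_p$ has a piece on every square of $\rho(p)$. So the position of the
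hole $p$ in the order on each of these squares is determined by $w_S$. Hence
the given heap is $w_{S,\tau}$, with a non-constant $\theta$ attached to each
hole. Conversely, whenever $w_{S,\tau}$ is a heap it gives such simplices.

Substituting $s_p$ for the hole $p$ in $w_{S,\tau}$ gives
$w_{S,\tau\setminus\{p\}}$, and substituting $t_p$ gives
$w_{S\cup\{p\},\tau\setminus\{p\}}$. Distinct states give distinct heaps. So
$Y$ is a simplicial subset of $X$, and it embeds in $\Cub W\times\Delta^1$. By
Lemma~\ref{acyclic} its image contains every simplex that is constant in the
second coordinate. It contains one of the other simplices just when the first
and last vertices of its first coordinate lie in $Z$, that is, just when the
first coordinate lies in $\Cub Z$.
\end{prf}

\begin{lemma}\label{nerve}
The realisation of $Z$ is homotopy equivalent to $|K|$.
\end{lemma}

\begin{prf}
Let $Z_i=\{S\in Z:b_i\notin S\}$. Every chain in $Z$ lies in some $Z_i$, as we
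see by looking at its greatest element. For a non-empty set $\sigma$ of
indices, there is a greatest element of $W$ that contains no $b_i$ with
$i\in\sigma$. By (\ref{prec}), it contains $a_j$ just when
$\sigma\subseteq F_j$. So $\bigcap_{i\in\sigma}Z_i$ has a greatest element if
$\sigma$ is a face of $K$, and is empty otherwise. The nerve theorem
\cite[Theorem 10.6]{bjo} says that a finite simplicial complex, covered by
subcomplexes whose non-empty intersections are contractible, is homotopy
equivalent to the nerve of the cover. Here that nerve is $K$.
\end{prf}

This way of recovering a complex from the relation $i\in F_j$ is a variant of
Dowker's \cite{dow}. We can now prove the main theorem. Let $w=w_\emptyset$,
and let $w'$ be the heap of the state that contains every rule.

\begin{theorem}[Theorem B]\label{universal}
In the free weak $\omega$-category on $C(K)$, the space of $4$-cells
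$w\lra w'$ is homotopy equivalent to $|K|$.
\end{theorem}

\begin{prf}
Completion does not change this space, so by Corollary~\ref{rules} it is
$LX(w,w')$. The hom-spaces of the $\infty$-category generated by a simplicial
set are computed from its necklaces, that is, strings of simplices joined last
vertex to first \cite{ds}. By Lemma~\ref{cylinder}, every necklace in $X$ that
starts at $w$ lies in $Y$. Hence $LX(w,w')\simeq LY(w,w')$.

By Lemma~\ref{cylinder} and Proposition~\ref{cubes}, the $\infty$-category
generated by $Y$ is the pushout $\cl Y$ of
\[W\times\partial[1]\longleftarrow Z\times\partial[1]\lra Z\times[1].\]
Write $\iota:Z\lra W$ for the inclusion. A functor $H:\cl Y\lra\Spc$ consists
of two functors $H_0,H_1:W\lra\Spc$ and a transformation
$\iota^*H_0\lra\iota^*H_1$.

Let $G$ be given by the constant functor $G_0=*$, the left Kan extension
$G_1=\iota_!\iota^*G_0$, and the unit of the adjunction. By the universal
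property of $G_1$, a map $G\lra H$ is the same as a map $G_0\lra H_0$. Since
$\emptyset$ is initial in $W$, this is a point of $H_0(\emptyset)=H(w)$. So $G$
is the representable functor $\cl Y(w,-)$. Evaluating $G_1$ at the greatest
element of $W$, we obtain
\[\cl Y(w,w')\simeq\mathop{\mathrm{colim}}_{Z}\,*\simeq|Z|,\]
and Lemma~\ref{nerve} completes the proof.
\end{prf}

The empty complex is realised by any computad having parallel $3$-cells and no
generating $4$-cells. Note also that no generator of $C(K)$ has an identity as
its source or target. So the homotopy in Theorem~\ref{universal} does not come
from the usual Eckmann-Hilton argument on endomorphisms of an identity. If $K$
is connected, then the free strict $4$-category on $C(K)$ has exactly one
$4$-cell $w\lra w'$, in which each rule is used once.

\subsection{The coherence problem}

\begin{corollary}[Theorem C]
Let $5\leq n\leq\omega$.
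\begin{enumerate}
\item Every finitely presented group is the group of equivalence classes of
$5$-cells $\gamma\lra\gamma$, for some $4$-cell $\gamma$ in the free weak
$n$-category on a finite $4$-computad.
\item There is a finite $4$-computad, a $4$-cell $\gamma$, and finitely many
constraints $g_1,\ldots,g_r:\gamma\lra\gamma$, such that no algorithm decides
whether a given composite of the $g_i$ and their inverses is equivalent to the
identity.
\item No algorithm decides, given a finite $4$-computad and parallel $3$-cells
$w,w'$, whether all diagrams of constraint $5$-cells between $4$-cells
$w\lra w'$ commute. This remains so if the free strict $4$-category is known to
have exactly one $4$-cell $w\lra w'$.
\end{enumerate}
\end{corollary}

\begin{prf}
From a finite presentation of a group we can construct a finite connected
simplicial complex $K$ with that fundamental group, and from $K$ we can
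construct $C(K)$. Both constructions are effective. By
Theorem~\ref{universal}, the space of $4$-cells $w\lra w'$ in the free weak
$n$-category on $C(K)$ is the $(n-4)$-type of $|K|$. Since $n\geq5$, its
fundamental group is the given group. This proves (i).

For (ii), take a finitely presented group with unsolvable word problem
(\cite{nov}, \cite{boo}), and let the $g_i$ represent its generators. For
(iii), the diagrams in question all commute just when the group is trivial, and
no algorithm decides whether a finite presentation defines the trivial group
(\cite{adi}, \cite{rab}).
\end{prf}

Part (iii) limits what a pasting theorem can say. Conditions such as
loop-freeness, or being many-to-one, are sufficient for the composites of a
diagram to be coherently unique. No decidable condition can be both necessary
and sufficient for all the constraint diagrams between them to commute.

We do not know whether Theorem~\ref{universal} holds with $3$-computads in
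place of $4$-computads. Our construction uses two directions for the grid, one
for stacking and one for rewriting, and so it leaves open the coherence problem
for weak $4$-categories.

\appendix

\section{Proof of Proposition~\ref{cubes}}\label{app}

Here we supply the proof omitted from Section~\ref{free}.

\medskip\noindent{\bfseries Proposition \ref{cubes}.} {\em For any category
with nodes $\cl T$ we have $L(\Cub\cl T)\simeq\cl T$.}

\begin{prf}
The nerve of $\cl T$ is a Segal space, so it is enough to show that the
inclusion of $\Cub\cl T$ in it is inner anodyne.

For $r\geq1$, let $N_r$ consist of the simplices of the nerve whose composite
either is concurrent or has at most $r$ nodes. These are simplicial subsets,
by condition (i) in the definition of a category with nodes. We have
$N_1=\Cub\cl T$, and the union of the $N_r$ is the whole nerve.

Let $\alpha$ be an arrow with $r$ nodes that is not concurrent. Let $B$ be the
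nerve of the poset of its non-empty proper down-sets. The nerve of the lattice
of all its down-sets is the join $\Delta^0*B*\Delta^0$. Let
\[E=(\Delta^0*B)\cup(B*\Delta^0)\]
consist of the chains that omit the top or the bottom element. The functor
$\phi_\alpha$ maps $E$ into $N_{r-1}$, by condition (i). It maps the remaining
simplices bijectively to the strings with composite $\alpha$, by condition
(ii). So $N_r$ is obtained from $N_{r-1}$ by a pushout of the inclusions
\[E\subseteq\Delta^0*B*\Delta^0,\]
one for each such $\alpha$. It remains to show that these are inner anodyne.

First, $B$ is weakly contractible. Let $D_0$ be the set of minimal nodes of
$\alpha$. It is a non-empty down-set, and it is proper because $\alpha$ is not
concurrent. For each non-empty proper down-set $D$, the set $D\cap D_0$ is
another, and
\[D\supseteq D\cap D_0\subseteq D_0.\]
These inclusions give homotopies from the identity of $B$ to a constant map.
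So the inclusion of the vertex $v=D_0$ in $B$ is anodyne.

Next, $E\subseteq E\cup(\Delta^0*\{v\}*\Delta^0)$ is a pushout of the inner
horn $\Lambda^2_1\subseteq\Delta^2$. Finally, for an inclusion of simplicial
sets $U\subseteq V$, consider the inclusion
\[(\Delta^0*V)\cup(V*\Delta^0)\cup(\Delta^0*U*\Delta^0)
   \subseteq\Delta^0*V*\Delta^0.\]
The inclusions $U\subseteq V$ for which this is inner anodyne are closed under
pushouts, transfinite composites and retracts. For any horn
$\Lambda^q_i\subseteq\Delta^q$, with $0\leq i\leq q$, it is the inner horn
$\Lambda^{q+2}_{i+1}\subseteq\Delta^{q+2}$. So it is inner anodyne whenever
$U\subseteq V$ is anodyne. Applying this to $\{v\}\subseteq B$ completes the
proof.
\end{prf}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small

\bibitem{adi} S. I. Adian. Algorithmic unsolvability of problems of recognition
of certain properties of groups. {\em Dokl. Akad. Nauk SSSR} 103, 1955.

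\bibitem{bd} J. Baez and J. Dolan. Higher-dimensional algebra III:
$n$-categories and the algebra of opetopes. {\em Adv. Math.} 135, 1998.

\bibitem{bsp} C. Barwick and C. Schommer-Pries. On the unicity of the theory of
higher categories. {\em J. Amer. Math. Soc.} 34, 2021.

\bibitem{bat} M. Batanin. Monoidal globular categories as a natural environment
for the theory of weak $n$-categories. {\em Adv. Math.} 136, 1998.

\bibitem{bjo} A. Bj\"orner. Topological methods. In {\em Handbook of
Combinatorics}, Elsevier, 1995.

\bibitem{boo} W. Boone. The word problem. {\em Ann. of Math.} 70, 1959.

\bibitem{cam} T. Campion. An $(\infty,n)$-categorical pasting theorem.
Preprint, 2023.

\bibitem{che1} E. Cheng. Weak $n$-categories: comparing opetopic foundations.
arXiv:math/0304279, 2003.

\bibitem{che2} E. Cheng. The category of opetopes and the category of opetopic
sets. {\em Theory Appl. Categ.} 11, 2003.

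\bibitem{dv} A. Delpeuch and J. Vicary. The word problem for braided monoidal
categories is unknot-hard. In {\em Applied Category Theory 2021}.

\bibitem{dow} C. H. Dowker. Homology groups of relations. {\em Ann. of Math.}
56, 1952.

\bibitem{ds} D. Dugger and D. Spivak. Rigidification of quasi-categories.
{\em Algebr. Geom. Topol.} 11, 2011.

\bibitem{for} S. Forest. Unifying notions of pasting diagrams. {\em Higher
Structures} 6, 2022.

\bibitem{gh} D. Gepner and R. Haugseng. Enriched $\infty$-categories via
non-symmetric $\infty$-operads. {\em Adv. Math.} 279, 2015.

\bibitem{gps} R. Gordon, A. J. Power and R. Street. Coherence for
tricategories. {\em Mem. Amer. Math. Soc.} 117, 1995.

\bibitem{gur} N. Gurski. {\em Coherence in Three-Dimensional Category Theory}.
Cambridge University Press, 2013.

\bibitem{horr} P. Hackney, V. Ozornova, E. Riehl and M. Rovelli. An
$(\infty,2)$-categorical pasting theorem. {\em Trans. Amer. Math. Soc.} 376,
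2023.

\bibitem{hmz} V. Harnik, M. Makkai and M. Zawadowski. Computads and multitopic
sets. Preprint, 2008.

\bibitem{hau1} R. Haugseng. Rectification of enriched $\infty$-categories.
{\em Algebr. Geom. Topol.} 15, 2015.

\bibitem{hau2} R. Haugseng. On the tensor product of enriched
$\infty$-categories. Preprint, 2023.

\bibitem{hen} S. Henry. Non-unital polygraphs form a presheaf category.
{\em Higher Structures} 3, 2019.

\bibitem{hmp} C. Hermida, M. Makkai and J. Power. On weak higher dimensional
categories I. {\em J. Pure Appl. Algebra} 154, 157 and 166, 2000--2002.

\bibitem{hot} C. Ho Thanh. The equivalence between many-to-one polygraphs and
opetopic sets. Preprint, 2018.

\bibitem{jt} A. Joyal and M. Tierney. Quasi-categories vs Segal spaces.
{\em Contemp. Math.} 431, 2007.

\bibitem{lei} T. Leinster. {\em Higher Operads, Higher Categories}. Cambridge
University Press, 2004.

\bibitem{mac} S. Mac Lane. Natural associativity and commutativity. {\em Rice
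Univ. Studies} 49, 1963.

\bibitem{mak} M. Makkai. The word problem for computads. Preprint, 2005.

\bibitem{nov} P. S. Novikov. On the algorithmic unsolvability of the word
problem in group theory. {\em Trudy Mat. Inst. Steklov.} 44, 1955.

\bibitem{rab} M. Rabin. Recursive unsolvability of group theoretic problems.
{\em Ann. of Math.} 67, 1958.

\bibitem{rez} C. Rezk. A model for the homotopy theory of homotopy theory.
{\em Trans. Amer. Math. Soc.} 353, 2001.

\bibitem{vie} G. X. Viennot. Heaps of pieces I: basic definitions and
combinatorial lemmas. In {\em Lecture Notes in Math.} 1234, Springer, 1986.

\bibitem{zie} K. Ziemia\'nski. On execution spaces of PV-programs.
{\em Theoret. Comput. Sci.} 619, 2016.

\end{thebibliography}

\end{document}
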